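\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{Alphatheorem}{Theorem}
\renewcommand{\theAlphatheorem}{\Alph{Alphatheorem}}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\H{{\mathbb H}}
\def\Sph{{\mathbb S}}
\def\Tor{{\mathbb T}}
\def\cS{{\mathcal S}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\newcommand{\area}{\operatorname{area}}

\title[Gauss images of cusps via Euclidean pyramids]
{Gauss images of convex polyhedral cusps\\ via Euclidean pyramids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fillastre and Izmestiev proved that a spherical cone metric on the torus whose cone angles and contractible closed geodesics all exceed $2\pi$ is the Gauss image of exactly one hyperbolic cusp with convex polyhedral boundary. We give a short elementary proof of this theorem.

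In the upper half-space model, a cusp is encoded by its Euclidean distance from the points of the boundary plane. This turns the theorem into a version of Alexandrov's problem on polyhedra with vertices on given rays: find a convex, intrinsically flat polyhedral surface in the Euclidean cone over the torus. Uniqueness follows from a monotonicity property of the vertex curvatures. Existence follows by pushing vertices of positive curvature towards the apex of the cone as far as they will go.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Rivin--Hodgson theorem}
The outer unit normals to the supporting planes at a vertex of a convex hyperbolic polyhedron fill a spherical polygon. These polygons fit together into a surface with a spherical cone metric, the \emph{Gauss image} of the boundary. For compact polyhedra, the metrics that occur are described in \cite{RH93}.

\begin{thm}[Rivin--Hodgson]
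A spherical cone metric on $\Sph^2$ is the Gauss image of a compact convex polyhedron in $\H^3$ if and only if its cone angles and the lengths of its closed geodesics all exceed $2\pi$. The metric determines the polyhedron up to isometry.
\end{thm}

Here and below a \emph{geodesic} is a locally shortest curve. It may have self-intersections and may pass through cone points. This paper is about the counterpart of the theorem in genus one, where the polyhedron is replaced by a cusp.

\subsection{Analogy with Alexandrov's theorem on rays}
Fix finitely many rays from the origin of $\R^3$. Alexandrov \cite[Chapter 9]{Ale05} asked for a convex polyhedron around the origin with its vertices on these rays and with prescribed curvatures at them. He found when it exists and showed that it is unique up to dilation. The key property is monotonicity: moving one vertex towards the origin can only increase the curvatures of the others.

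Such a polyhedron is a union of pyramids with a common apex, whose link is the round sphere. We replace this link by a spherical cone surface homeomorphic to the torus. The bases of the pyramids then form a torus too, and it makes sense to ask that all curvatures be zero.

\subsection{Results of the present paper}
We show that this Euclidean problem is equivalent to the problem of finding a cusp with a given Gauss image, and we solve it directly. The outcome is a new proof of the main theorem of \cite{FI11}.

\begin{Alphatheorem}[Fillastre--Izmestiev]
\label{thm:Main}
Let $X=(\Tor^2,g)$ be a torus with a spherical cone metric. Assume that
\begin{enumerate}
\item every cone angle of $X$ exceeds $2\pi$;
\item every contractible closed geodesic of $X$ is longer than $2\pi$.
\end{enumerate}
Then, up to isometry, there is one and only one convex polyhedral cusp whose boundary has Gauss image isometric to $X$.
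\end{Alphatheorem}

The original proof is variational. It introduces cusps with singular lines, describes the space of these as a manifold with corners, and defines on it a functional involving the hyperbolic volume. The Schl\"afli formula and Whitney's extension theorem show that the functional is $C^2$ and concave. After a study of its behavior at the boundary and at infinity, Morse theory gives a unique critical point.

The proof below needs no singular hyperbolic manifolds, volumes, Hessians or Morse theory. Hyperbolic geometry appears only in the translation to the Euclidean problem. The solution of that problem is obtained by maximizing a sum of coordinates over a compact subset of a Euclidean space. No result of \cite{FI11} or \cite{RH93} is used.

\subsection{Related results}
The closest earlier work is \cite{FI11}, and several of our steps have their origin there. Our function $u$ is the exponential of the support function of \cite[Sections 4.1, 4.2]{FI11}, and our metric $g_u$ is the metric of the link in that paper. Lemmas \ref{lem:Comp} and \ref{lem:Flip} adapt the comparison and flip arguments of \cite[Section 4]{FI11} and \cite{BI08}. Lemmas \ref{lem:Sector} and \ref{lem:Mono} correspond to the lemma on concave faces and to the signs of the second derivatives in \cite[Sections 6.3, 5.3]{FI11}; here both are read off from the length of one spherical curve. Proposition \ref{prp:Bound} condenses the first of the three cases in \cite[Section 6.4]{FI11}, and its angle count goes back to Thurston's proof of his circle pattern theorem \cite[Section 13.7]{Thu}. What we add is the passage to the problem on rays and an extremal argument that makes these few facts sufficient.

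Complexes of Euclidean pyramids were used by Volkov \cite{Vol18} and by Bobenko and Izmestiev \cite{BI08}, who fix the metric of the bases and let the link of the apex vary. We do the opposite. Lemma \ref{lem:Pyr} is essentially their convexity criterion \cite[Section 2.3]{BI08}. Extremal arguments of the kind used here are classical: see Volkov \cite{Vol18}, Pogorelov \cite{Pog73} for Monge--Amp\`ere equations, and Perron's method for circle packings in \cite{Ste05}.

For boundaries of higher genus, analogs of Theorem \ref{thm:Main} were proved by the continuity method, by Schlenker \cite{Sch01} and Fillastre \cite{Fil11} in the Fuchsian case and by Prosanov \cite{Pro22} for compact manifolds with strictly polyhedral boundary. Cusps with a prescribed induced metric on the boundary are treated in \cite{FI09}, and their relation to discrete conformal maps in \cite{BL23}.

\subsection{Plan of the paper}
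Section \ref{sec:Prelim} fixes the definitions. Section \ref{sec:Pyr} identifies cusps with flat convex functions on $X$. Section \ref{sec:Curv} contains two lemmas on the curvature of a vertex. Theorem \ref{thm:Main} is proved in Section \ref{sec:Proof}.

\section{Definitions and preliminaries}
\label{sec:Prelim}

\subsection{Cusps and their Gauss images}
\begin{dfn}
A \emph{convex polyhedral cusp} is a complete hyperbolic manifold $M\cong\Tor^2\times[0,+\infty)$ of finite volume that near each boundary point is modelled on a convex polyhedral cone in $\H^3$.
\end{dfn}

We work in the model $\H^3=\R^2\times(0,+\infty)$. The last coordinate is called $z$, the plane $\{z=0\}$ is identified with $\R^2$, and $|\cdot|$ is the Euclidean norm. A lattice $\Lambda\subset\R^2$ acts on $\H^3$ by horizontal translations. By a \emph{parabolic polyhedron} we mean a $\Lambda$-invariant intersection $P$ of a locally finite family of closed hyperbolic half-spaces such that
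\begin{equation}
\label{eqn:Slab}
\{z\ge z_1\}\subset P\subset\{z\ge z_0\}\quad\text{for some }z_0,z_1>0.
\end{equation}

Convex polyhedral cusps are precisely the quotients $P/\Lambda$. This is standard \cite[Section 2.1]{FI09}, and we recall the reason. The universal cover of $M$ is complete and locally convex, so it develops isometrically onto a convex set $P\subset\H^3$ \cite[Section I.1.4]{CEG87}. The deck group is a discrete group of orientation-preserving isometries isomorphic to $\Z^2$, hence conjugate to a lattice $\Lambda$. Since $\partial M$ is compact, $\partial P$ lies in a horizontal slab. The region below the slab misses $P$ because $M$ has finite volume, and the region above it lies in $P$ because $M$ is not compact. Conversely, a parabolic polyhedron is the region above the graph of a continuous periodic function, so its quotient is a cusp.

By \eqref{eqn:Slab}, every supporting plane of $P$ is a hemisphere with $P$ on its outer side. It meets $P$ in a compact set, and therefore contains a vertex of $P$.

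For a vertex $v$, let $\Pi_v\subset T_v\H^3$ be the convex spherical polygon formed by the outer unit normals to the supporting planes at $v$. Glue these polygons by identifying normals to the same plane, and divide by $\Lambda$. The result is the \emph{Gauss image} of $\partial M$, and the polygons $\Pi_v$ form its \emph{dual tessellation}. A vertex of this tessellation corresponds to a face $F$ of $M$. The angle around it is the sum of the exterior angles of $F$, that is $2\pi+\area(F)$. So the vertices are exactly the cone points.

\subsection{Triangulations}
From now on $X=(\Tor^2,g)$ satisfies condition (1) of Theorem \ref{thm:Main}, and $\Sigma$ is its set of cone points. A \emph{spherical triangle} is the convex hull in $\Sph^2$ of three linearly independent unit vectors. A \emph{triangulation} presents $X$ as finitely many spherical triangles glued side to side; loops and multiple edges are allowed.

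Cutting $X$ into small triangles gives a triangulation, whose vertex set $V$ contains $\Sigma$ and may be larger. We fix a set $V$ that is the vertex set of some triangulation, and consider only triangulations with this vertex set. The total angle $\theta_i$ at each $i\in V$ is at least $2\pi$. The next lemma is well known, compare \cite{ILTC01}.

\begin{lem}
\label{lem:Finite}
There are finitely many triangulations with vertex set $V$.
\end{lem}
\begin{proof}
A possible edge is a geodesic of length less than $\pi$ that meets $V$ exactly at its ends. If there were infinitely many, their initial directions at some $i\in V$ would accumulate to some direction from one side. Go from $i$ in that direction for length $\pi$, keeping the angle $\pi$ on that side whenever a point of $V$ is met. By compactness, a thin spherical lune can be mapped to $X$ on that side of the path, with one side running along the path, locally isometrically and avoiding $V$ in its interior. The geodesics from $i$ in the nearby directions are the meridians of the lune. They do not reach $V$ before length $\pi$, a contradiction.
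\end{proof}

Two sides of the same triangle are never glued together, since on an orientable surface this creates a vertex with total angle less than $\pi$. So each edge belongs to two different triangles. We call their union, laid out on $\Sph^2$, the \emph{hinge} of the edge. Let $x_1,x_2\in\Sph^2$ be the ends of the edge and $x_3,x_4$ the two other vertices. As $x_3$ and $x_4$ lie on opposite sides of the plane spanned by $x_1$ and $x_2$, there is a relation
\begin{equation}
\label{eqn:Rel}
a_3x_3+a_4x_4=a_1x_1+a_2x_2,\qquad a_3,a_4>0.
\end{equation}

\subsection{Convex functions}
A function on a subset of $\Sph^2$ is called \emph{linear} if it is the restriction of a linear form on $\R^3$. Given a triangulation $T$ and a function $f\colon V\to\R$, let $f_T\colon X\to\R$ be the extension of $f$ that is linear on each triangle of $T$. It is positive if $f$ is. Functions of the form $f_T$ are called \emph{piecewise linear}.

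\begin{dfn}
Let $f_1,\dots,f_4$ be the values of $f$ at the vertices of the hinge of an edge of $T$. The function $f_T$ is \emph{convex across} this edge if
\begin{equation}
\label{eqn:Conv}
a_3f_3+a_4f_4\ge a_1f_1+a_2f_2,
\end{equation}
and \emph{strictly convex across} it if the inequality is strict. A \emph{convex function} on $X$ is a function $f_T$ that is convex across all edges of $T$.
\end{dfn}

Let $\lambda$ and $\lambda'$ be the linear forms that give $f_T$ on $x_1x_2x_3$ and on $x_1x_2x_4$. The two sides of \eqref{eqn:Conv} differ by $a_4(\lambda'-\lambda)(x_4)$. Hence \eqref{eqn:Conv} says that $f_T=\max(\lambda,\lambda')$ on the hinge, and equality says that $\lambda=\lambda'$. Thus a piecewise linear function is convex if and only if, in spherical charts of $X\setminus V$, its positively homogeneous extension of degree one is locally convex. In particular, convexity does not depend on the choice of $T$.

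\begin{lem}
\label{lem:Comp}
Let $u$ be a convex function.
\begin{enumerate}
\item[(a)] Let $\sigma$ be a spherical triangle in $X$, or a geodesic arc shorter than $\pi$, with no point of $V$ in its interior. Then the homogeneous extension of $u$ to the cone over $\sigma$ in $\R^3$ is convex.
\item[(b)] If $u\le f$ on $V$, then $u\le f_T$ on $X$ for every triangulation $T$.
\end{enumerate}
\end{lem}
\begin{proof}
The cone over $\sigma$ is a convex set. The extension is continuous on it and locally convex in its relative interior, which gives (a). Applying (a) to the triangles of $T$ gives (b).
\end{proof}

\section{Cusps as unions of pyramids}
\label{sec:Pyr}

\subsection{Pyramids of a positive function}
Let $u$ be a positive piecewise linear function, and put $r=1/u$. To a triangle $\Delta\subset\Sph^2$ on which $u$ equals the linear form $\lambda$, attach the Euclidean pyramid
$$
\{tx\mid x\in\Delta,\ 0\le t\le r(x)\}\subset\R^3 .
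$$
Its apex is the origin and its base is a triangle in the plane $\{\lambda=1\}$. The bases are glued in the same way as the triangles of $X$. Through the parametrization $x\mapsto r(x)x$ they define on $\Tor^2$ the Euclidean cone metric
\begin{equation}
\label{eqn:gu}
g_u=r^2g+dr^2 .
\end{equation}

\begin{dfn}
Let $\omega_i(u)$ be the total angle of $g_u$ at $i\in V$. The \emph{curvature} of $u$ at $i$ is $\kappa_i(u)=2\pi-\omega_i(u)$. The function $u$ is \emph{flat} if all of its curvatures vanish.
\end{dfn}

The curvatures do not change when $u$ is multiplied by a positive constant. For a fixed $T$, the curvatures of $f_T$ depend continuously on $f$. By the Gauss--Bonnet formula,
\begin{equation}
\label{eqn:GB}
\sum_{i\in V}\kappa_i(u)=0 .
\end{equation}

\begin{lem}
\label{lem:Pyr}
Take the pyramids over the two triangles adjacent to an edge $e$. Stand them on $\R^2$ so that their bases $D,D'$ meet along $e$, and let $v,v'\in\H^3$ be their apexes. Then $u$ is convex across $e$ if and only if
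$$
|q-v|\le|q-v'|\ \text{ for }q\in D,\qquad |q-v'|\le|q-v|\ \text{ for }q\in D'.
$$
It is strictly convex if and only if, in addition, $v\ne v'$.
\end{lem}
\begin{proof}
Let $\alpha,\alpha'$ be the dihedral angles of the pyramids at $e$. When the pyramids are placed over the hinge, \eqref{eqn:Conv} says that the second base lies in the half-space $\{\lambda\le1\}$, which contains the apex. This means $\alpha+\alpha'\le\pi$, and the cases of equality agree.

Now stand the pyramids on $\R^2$. Each point of $e$ is equidistant from $v$ and $v'$. So $v$ and $v'$ lie on one half-circle with axis $e$, at the angles $\alpha$ and $\pi-\alpha'$ from $D$. As a point moves along this half-circle with increasing angle, its distance from an interior point of $D$ strictly increases, and its distance from an interior point of $D'$ strictly decreases. The lemma follows.
\end{proof}

\subsection{Cusps and flat convex functions}
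\begin{prp}
\label{prp:Dict}
\begin{enumerate}
\item[(a)] Every positive flat convex function $u$ determines a convex polyhedral cusp $M_u$ with Gauss image $X$. Proportional functions determine isometric cusps.
\item[(b)] Every convex polyhedral cusp with Gauss image $X$ is isometric to $M_u$ for a positive flat convex function $u$ with $V=\Sigma$. This function is linear on the faces of the dual tessellation and strictly convex across its edges.
\end{enumerate}
\end{prp}
\begin{proof}
We begin with an arbitrary parabolic polyhedron $P$. For $q\in\R^2$ let $r(q)$ be the \emph{Euclidean} distance from $q$ to $P$. The hemisphere with center $q$ and radius $r(q)$ is a supporting plane of $P$, and each supporting plane arises from exactly one $q$. This identifies the Gauss image with $\R^2/\Lambda$ and shows that
\begin{equation}
\label{eqn:P}
P=\{y\in\H^3\mid |y-q|\ge r(q)\text{ for all }q\in\R^2\}.
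\end{equation}
Every supporting plane contains a vertex, so $r(q)=\min_v|q-v|$, where $v$ runs over the vertices of $P$. The polygon $\Pi_v$ corresponds to the set
$$
D_v=\{q\in\R^2\mid |q-v|=r(q)\}.
$$
The model is conformal, so we may identify the unit sphere of $T_v\H^3$ with $\Sph^2\subset\R^3$. For $q\in D_v$, the outer unit normal at $v$ to the supporting plane with center $q$ is then the vector $x$ pointing from $v$ to $q$:
$$
q-v=r\,x .
$$
Comparing $z$-coordinates gives $1/r=-z(x)/z(v)$. Thus $u=1/r$ is linear on $\Pi_v$, and the corresponding pyramid is the one with apex $v$ and base $D_v$. In particular, the metric $g_P$ of the Gauss image satisfies
\begin{equation}
\label{eqn:gP}
|dq|^2=r^2g_P+dr^2 .
\end{equation}

(a) Let $u$ be positive, flat and convex, and let $r=1/u$. Then $(\Tor^2,g_u)$ is a flat torus $\R^2/\Lambda$. Lift $r$ and the triangulation to $\R^2$, and stand on each triangle $D$ its pyramid, with apex $v_D\in\H^3$. On $D$ we have $r(q)=|q-v_D|$, so $r(q)^2-|q|^2$ is affine there. By Lemma \ref{lem:Pyr} this piecewise affine function is concave across every edge. Hence it is concave on $\R^2$ and equals the minimum of its affine pieces:
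\begin{equation}
\label{eqn:Min}
r(q)=\min_D|q-v_D| .
\end{equation}

Define $P$ by \eqref{eqn:P}. For a fixed $y$, the function $|y-q|^2-r(q)^2$ is affine on each triangle, so in \eqref{eqn:P} it suffices to let $q$ run over the vertices of the triangulation. Since $r$ is bounded, the resulting family of half-spaces is locally finite. Condition \eqref{eqn:Slab} holds with $z_0=\min r$ and $z_1=\max r$. So $P$ is a parabolic polyhedron, and we put $M_u=P/\Lambda$.

By \eqref{eqn:Min}, $P$ contains every $v_D$. Therefore the Euclidean distance from $q$ to $P$ is exactly $r(q)$. Comparing \eqref{eqn:gP} with \eqref{eqn:gu}, we find $g_P=g$ on each cell of a common subdivision of the triangulation and the dual tessellation. Thus the Gauss image of $\partial M_u$ is $X$.

The only choice in the construction is the identification of the universal cover of $(\Tor^2,g_u)$ with $\R^2$. Changing it, or multiplying $u$ by a constant, changes $(P,\Lambda)$ by a Euclidean similarity, which is an isometry of $\H^3$.

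(b) Let $P/\Lambda$ have Gauss image $X$, and take $u=1/r$ as in the first paragraph. Cutting the polygons $\Pi_v$ by diagonals gives a triangulation with vertex set $\Sigma$, for which $u$ is piecewise linear. By \eqref{eqn:gP}, $u$ is flat. By Lemma \ref{lem:Pyr} and the formula $r(q)=\min_v|q-v|$, it is convex, and strictly so across the edges of the dual tessellation. Finally, \eqref{eqn:P} shows that $P/\Lambda=M_u$.
\end{proof}

\section{The curvature of a vertex}
\label{sec:Curv}

\subsection{The angle as the length of a curve}
Let $u$ be a positive piecewise linear function. In polar coordinates $(\rho,\phi)$ around $i\in V$, with $\phi\in\R/\theta_i\Z$, we have for small $\rho$
$$
u=u(i)\bigl(\cos\rho+p(\phi)\sin\rho\bigr).
$$
The function $p$ is continuous, and on each sector where $u$ is linear it is a linear combination of $\cos\phi$ and $\sin\phi$. Convexity of $u$ across an edge at $i$ means that the jump of $p'$ in the direction of this edge is nonnegative. Strict convexity means that the jump is positive.

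Put $\beta=\arctan p$. Lay out a triangle at $i$ on $\Sph^2$, with $i$ at the point $x_0$, and let $\xi_\phi$ be the unit tangent vector at $x_0$ with direction $\phi$. Differentiating $(x_0\cos\rho+\xi_\phi\sin\rho)/u$ at $\rho=0$ shows that the corresponding unit vector in the base of the pyramid is $\xi_\phi\cos\beta-x_0\sin\beta$. The angle of the base at $i$ is the length of the curve traced by this vector. Hence
\begin{equation}
\label{eqn:Len}
\omega_i(u)=\int_0^{\theta_i}\sqrt{\cos^2\beta+\beta'^2}\,d\phi .
\end{equation}
In other words, $\omega_i(u)$ is the length of the curve on $\Sph^2$ that has latitude $\beta(\phi)$ at longitude $\phi\in[0,\theta_i]$. Where $\tan\beta$ is a linear combination of $\cos\phi$ and $\sin\phi$, this curve is an arc of a great circle.

\subsection{Two lemmas}
\begin{lem}
\label{lem:Sector}
If $u$ is linear on a sector of angle at least $\pi$ at $i$, then $\kappa_i(u)\le0$.
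\end{lem}
\begin{proof}
Let the sector contain the directions $0\le\phi\le\pi$. Then
$$
\beta(0)=-\beta(\pi)=\beta(\theta_i).
$$
The part of the curve over $[0,\pi]$ joins antipodal points, so its length is at least $\pi$. On the part over $[\pi,\theta_i]$, multiply all longitudes by $\pi/(\theta_i-\pi)\le1$. This does not increase the length and again gives a curve with antipodal ends. Thus $\omega_i(u)\ge2\pi$.
\end{proof}

\begin{lem}[Monotonicity]
\label{lem:Mono}
Let $u\le\tilde u$ be positive convex functions with $u(i)=\tilde u(i)$. Then $\kappa_i(u)\le\kappa_i(\tilde u)$. If equality holds, then $u=\tilde u$ on every edge at $i$ across which $\tilde u$ is strictly convex.
\end{lem}
\begin{proof}
The functions $p$ and $\tilde p$ of $u$ and $\tilde u$ satisfy $p\le\tilde p$. For $0\le t\le1$ put $\beta_t=\arctan((1-t)p+t\tilde p)$, and let $\omega(t)$ be the integral \eqref{eqn:Len} for $\beta_t$. Let $\phi_1,\dots,\phi_m$ be the directions at $i$ of the edges of the triangulations of $u$ and of $\tilde u$. Between consecutive directions, the curve of $\beta_t$ is an arc of a great circle. So the first variation of its length consists of boundary terms only:
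$$
\frac{d\omega}{dt}=-\sum_{k=1}^m\frac{\partial\beta_t}{\partial t}(\phi_k)
\left[\frac{\beta_t'}{\sqrt{\cos^2\beta_t+\beta_t'^2}}\right]_{\phi_k-0}^{\phi_k+0}.
$$
The first factor in each term is nonnegative because $p\le\tilde p$. The second is nonnegative because the jump of $\beta_t'$ is nonnegative and the fraction is a strictly increasing function of $\beta_t'$. Hence $\omega_i(\tilde u)\le\omega_i(u)$.

Suppose that equality holds, and that $\tilde u$ is strictly convex across an edge $e$ with direction $\phi_k$. Then the second factor of the $k$-th term is positive for $t>0$, which forces $p(\phi_k)=\tilde p(\phi_k)$. So $u=\tilde u$ on an initial segment of $e$. Since $\tilde u$ is linear on $e$, the homogeneous extension of $u-\tilde u$ to the plane sector over $e$ is convex by Lemma \ref{lem:Comp}(a). It is nonpositive and vanishes at an interior point, so it vanishes identically.
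\end{proof}

\section{Proof of the main theorem}
\label{sec:Proof}

\subsection{Uniqueness}
Let $M$ and $\widetilde M$ be cusps with Gauss image $X$. Take $V=\Sigma$, and let $u$ and $\tilde u$ be the functions given by Proposition \ref{prp:Dict}(b). Multiply $\tilde u$ by a constant so that $u\le\tilde u$ on $\Sigma$, with equality at some point. Then $u\le\tilde u$ on $X$ by Lemma \ref{lem:Comp}(b).

Both functions are flat. By Lemma \ref{lem:Mono}, if they agree at a vertex of the dual tessellation of $\widetilde M$, then they agree at its neighbors. The graph of this tessellation is connected, since its faces are polygons. Hence $u=\tilde u$ on $\Sigma$, and Lemma \ref{lem:Comp}(b), applied in both directions, gives $u=\tilde u$ on $X$. So $M$ and $\widetilde M$ are isometric. \qed

\subsection{Pushing a vertex}
For existence we return to an arbitrary vertex set $V$. Call a triangulation $T$ \emph{optimal} for $f\colon V\to(0,+\infty)$ if it minimizes $\int_X f_T$. Optimal triangulations exist by Lemma \ref{lem:Finite}.

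\begin{lem}
\label{lem:Flip}
Let $T$ be optimal for $f$, and suppose that $f_T$ is not convex across some edge. Then, after possibly exchanging $x_1$ and $x_2$, the hinge of this edge has angle at least $\pi$ at $x_1$, and
\begin{equation}
\label{eqn:Bad}
x_1=b_2x_2+b_3x_3+b_4x_4,\qquad f_1>b_2f_2+b_3f_3+b_4f_4,
\end{equation}
where $b_2=-a_2/a_1\ge0$, $b_3=a_3/a_1>0$ and $b_4=a_4/a_1>0$.
\end{lem}
\begin{proof}
We have $0<a_3f_3+a_4f_4<a_1f_1+a_2f_2$, so we may assume $a_1>0$.

Suppose that also $a_2>0$. By \eqref{eqn:Rel}, the arcs $x_1x_2$ and $x_3x_4$ cross at an interior point of both. So the hinge is also the union of the spherical triangles $x_1x_3x_4$ and $x_2x_3x_4$. Replacing the edge $x_1x_2$ by $x_3x_4$ gives a new triangulation $T'$. Both $f_T$ and $f_{T'}$ are linear on the four triangles into which the two arcs cut the hinge. They agree at $x_1,\dots,x_4$, and $f_{T'}<f_T$ at the crossing point because \eqref{eqn:Conv} fails. Hence $\int_X f_{T'}<\int_X f_T$, contrary to optimality.

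Thus $a_2\le0$, and division by $a_1$ gives \eqref{eqn:Bad}. Projecting the first relation in \eqref{eqn:Bad} to $x_1^\perp$ shows that the directions from $x_1$ to $x_2,x_3,x_4$ do not lie in an open half-plane. So the angle of the hinge at $x_1$ is at least $\pi$.
\end{proof}

\begin{cor}
\label{cor:Start}
There is a convex function equal to $1$ on $V$.
\end{cor}
\begin{proof}
Take an optimal triangulation for $f\equiv1$. The first relation in \eqref{eqn:Bad} implies $1\le b_2+b_3+b_4$ by the triangle inequality, and this contradicts the second.
\end{proof}

\begin{lem}
\label{lem:Push}
Let $u$ be a positive convex function with $\kappa_i(u)>0$. Then there is a convex function $\tilde u$ with $\tilde u(i)>u(i)$, $\tilde u=u$ on $V\setminus\{i\}$, and $\kappa_i(\tilde u)>0$.
\end{lem}
\begin{proof}
Write $u=f_{T_0}$, and let $f^\epsilon$ be obtained from $f$ by adding $\epsilon>0$ to the value at $i$. By Lemma \ref{lem:Finite}, one triangulation $T$ is optimal for $f^\epsilon$ along a sequence $\epsilon\to0$. In the limit, $\int_X f_T\le\int_X f_{T_0}=\int_X u$. Since $u\le f_T$ by Lemma \ref{lem:Comp}(b), it follows that $f_T=u$. Hence $\kappa_i(f^\epsilon_T)>0$ for small $\epsilon$, and it remains to show that $f^\epsilon_T$ is convex for all small $\epsilon$ in the sequence.

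If not, then one and the same hinge of $T$ satisfies the conclusion of Lemma \ref{lem:Flip} along a subsequence. On this hinge
$$
f^\epsilon_1>b_2f^\epsilon_2+b_3f^\epsilon_3+b_4f^\epsilon_4,
\qquad
f_1\le b_2f_2+b_3f_3+b_4f_4,
$$
where the second inequality is the convexity of $u$. As the $b_k$ are nonnegative, these inequalities force $f^\epsilon_1>f_1$. So $x_1$ is the vertex $i$. Letting $\epsilon\to0$, we see that the second inequality is an equality, so $u$ is linear on the hinge. The hinge has angle at least $\pi$ at $x_1$, and Lemma \ref{lem:Sector} gives $\kappa_i(u)\le0$, a contradiction.
\end{proof}

\subsection{An a priori bound}
Assume now that $X$ also satisfies condition (2) of Theorem \ref{thm:Main}. Let $\cS$ be the set of convex functions $u$ such that
$$
\min_V u=1,\qquad\text{and}\qquad \kappa_j(u)\ge0\ \text{ for all }j\in V\text{ with }u(j)>1 .
$$

\begin{prp}
\label{prp:Bound}
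The functions in $\cS$ are uniformly bounded on $V$.
\end{prp}
\begin{proof}
Suppose not. Take a sequence in $\cS$ whose maxima on $V$ tend to infinity, and divide each term by its maximum on $V$. After passing to a subsequence, we obtain positive convex functions $u_n$ with a common triangulation $T$ that converge to a convex function $u\ge0$. The zero set $A$ of $u$ is a nonempty proper subcomplex of $T$, consisting of the cells all of whose vertices are zeros of $u$. At every vertex $j\notin A$ we have $\omega_j(u_n)\le2\pi$ for large $n$.

Let $U$ be a component of $X\setminus A$, and let $K$ be the subcomplex formed by the cells with all vertices in $U$. Then $U$ is the union of the open stars of the vertices of $K$, and it deformation retracts onto $K$. Say that a triangle has \emph{type} $k\in\{1,2,3\}$ if exactly $k$ of its corners lie in $K$; its other corners then lie in $A$. Let $t_k$ be the number of triangles of type $k$, and let $m$ be the number of vertices of $K$. As $K$ has $(t_2+3t_3)/2$ edges and $t_3$ triangles,
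$$
\chi(U)=m-\tfrac12(t_2+t_3).
$$
Let $L$ be the sum, over the triangles of type $1$, of the lengths of the sides opposite to the corner in $K$.

\smallskip
\noindent\emph{Step 1: $L\le2\pi\chi(U)$.}
The base of the pyramid of $u_n$ over a triangle $x_1x_2x_3$ has vertices $x_k/u_n(x_k)$. Such a vertex converges if $x_k\in K$, and goes to infinity in the direction $x_k$ if $x_k\in A$. Consider the angles of the base at the corners in $K$. For type $3$ their sum is $\pi$. For type $2$ their sum tends to $\pi$, because the third angle tends to $0$. For type $1$, with $x_1\in K$, the angle tends to the angle between the vectors $x_2$ and $x_3$, which is the length of the side $x_2x_3$. Therefore
$$
L+\pi(t_2+t_3)=\lim_{n\to\infty}\sum_{j\in K\cap V}\omega_j(u_n)\le2\pi m,
$$
as claimed.

\smallskip
\noindent\emph{Step 2: $U$ is an open disk and $L\le2\pi$.}
If $L=0$, then the frontier of $U$ contains no edge. So $U$ is the torus with a nonempty finite set removed, and $\chi(U)<0$, contrary to Step 1. Hence $L>0$ and $\chi(U)>0$. The surface $U$ is connected and noncompact, so it is a disk and $\chi(U)=1$.

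\smallskip
\noindent\emph{Step 3: a short closed geodesic.}
A regular neighborhood $N\subset U$ of $K$ is a closed disk whose boundary crosses each triangle of type $1$ or $2$ in one arc. Push $\partial N$ away from $K$ onto $A$. In a triangle of type $1$ the arc goes to the side in $A$, and in a triangle of type $2$ it shrinks to the corner in $A$. We obtain a closed curve $\gamma$ in $A$ of length $L$, which is contractible in $X$. It is not contractible in $A$. Indeed, for a vertex $j$ of $K$ it is homotopic to $\partial N$ in the punctured torus $X\setminus\{j\}\supset A$, where $\partial N$ represents the commutator of two free generators of the fundamental group.

By the Arzel\`a--Ascoli theorem, there is a shortest closed curve $\gamma'$ in the finite complex $A$ among those freely homotopic to $\gamma$ within $A$. It is nonconstant, contractible in $X$, and of length at most $2\pi$. We claim that it is a geodesic of $X$.

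Let $B$ be a small disk in $X$ centered at a point $y$ of $\gamma'$. The set $A\cap B$ is a cone with apex $y$, hence contractible. A shortest path of $X$ between two points of $A\cap B$ lies in $B$. If it contains $y$, it runs along radii of $B$ and so lies in $A$. Otherwise it avoids $V$; then $u\le0$ on it by Lemma \ref{lem:Comp}(a), and again it lies in $A$. Thus any arc of $\gamma'$ in $B$ can be replaced by a shortest path of $X$ without changing the homotopy class in $A$. By the minimality of $\gamma'$, such an arc is already shortest in $X$.

So $\gamma'$ is a contractible closed geodesic of length at most $2\pi$, contrary to condition (2).
\end{proof}

\subsection{Existence}
The set $\cS$ is nonempty by Corollary \ref{cor:Start}. For each triangulation $T$, the set of all $f\in\R^V$ with $f_T\in\cS$ is closed, since \eqref{eqn:Conv} is a closed condition and the curvatures are continuous. It is bounded by Proposition \ref{prp:Bound}. There are finitely many triangulations, so some $u\in\cS$ maximizes $\sum_{j\in V}u(j)$. We show that $u$ is flat.

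Otherwise, by \eqref{eqn:GB}, there are vertices $i$ and $k$ with $\kappa_i(u)>0>\kappa_k(u)$. By the definition of $\cS$ we have $u(k)=1$. Let $\tilde u$ be the function given by Lemma \ref{lem:Push} for the vertex $i$. Then $\min_V\tilde u=\tilde u(k)=1$ and $\kappa_i(\tilde u)>0$. By Lemma \ref{lem:Comp}(b), $u\le\tilde u$ on $X$. So for every $j\ne i$ with $\tilde u(j)=u(j)>1$, Lemma \ref{lem:Mono} gives
$$
\kappa_j(\tilde u)\ge\kappa_j(u)\ge0 .
$$
Hence $\tilde u\in\cS$. Its sum over $V$ is larger than that of $u$, a contradiction.

Thus $u$ is a positive flat convex function. By Proposition \ref{prp:Dict}(a), $M_u$ is a convex polyhedral cusp with Gauss image $X$. This completes the proof of Theorem \ref{thm:Main}. \qed

\section{Concluding remarks}

\subsection{The role of the assumptions}
The condition on closed geodesics enters only in the last sentence of the proof of Proposition \ref{prp:Bound}. In particular, the uniqueness proof applies to any two convex polyhedral cusps with isometric Gauss images. The condition on cone angles is used only in the form $\theta_i\ge2\pi$. This is why regular points can serve as vertices, so that we never have to construct a triangulation with vertex set $\Sigma$ in advance.

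\subsection{Circle patterns and the variational principle}
The polygons $D_v$ of Section \ref{sec:Pyr} form the power diagram of the vertices of $P$. The vertices $q$ of this diagram are the centers of the circles in which the face planes of $P$ meet $\R^2$, and the numbers $r(q)$ are their radii. So the existence proof is a Perron argument for circle patterns whose combinatorics is allowed to change. It says nothing about the variational principle or the infinitesimal rigidity results of \cite{FI11}, which are not part of Theorem \ref{thm:Main}.

\end{document}
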